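# A transfer-matrix proof of the Farkas–Deconinck solution formulas for dissipative initial-boundary value problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Farkas and Deconinck found contour-integral formulas for the solution of $q_t=\alpha(x)(\beta(x)q_x)_x+\gamma(x)q+f$ on the whole line, the half line and a finite interval. We give a short, self-contained proof of these formulas under the original hypotheses. It covers complex coefficients, integrable initial data and all four classes of two-point boundary conditions, including the irregular ones. The series in the formulas are the entries of one $2\times2$ transfer matrix, and the three integrands are instances of one variation-of-constants formula. A single estimate and a single residue computation then treat the three problems together.

## 1. Introduction

The Unified Transform Method of Fokas [7] expresses solutions of linear initial-boundary value problems (IBVPs) as contour integrals. Farkas and Deconinck extended it to spatially varying coefficients, first for the heat equation [5] and then for general dissipative equations of second order [6]. They obtain their formulas as formal limits of interface problems and justify them afterwards by substitution. In [6] that verification takes more than thirty lemmas. Series of iterated integrals are differentiated and multiplied term by term, each part of the solution is estimated separately, and the initial condition requires kernel asymptotics for each type of boundary condition. The thesis [4] also treats partially dissipative equations, which lie outside the scope of [6] and of this paper. We know of no proof of the formulas other than those authors' own.

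Our approach starts from the ordinary differential equation behind the series. Once they are recognized as the entries of a transfer matrix, the identities between them reduce to matrix multiplication. We estimate a Green's function directly only for radiation conditions, and reach the other boundary conditions by adding a solution of the homogeneous equation. The initial, forcing and boundary data are collected in one vector, so that the same residue gives both the evolution equation and the boundary values. The initial condition follows from the resolvent identity, with no kernel asymptotics.

Section 2 fixes the notation. Sections 3, 4 and 5 state the three solution theorems of [6]. Appendix A derives their integrands rigorously, beginning with the finite interval. Appendices B–E complete the proof for all three domains at once. No result of [4, 5, 6] is used.

The theorems are due to Farkas and Deconinck, and our tools are classical. The expansion in Lemma 2 is a form of the Bremmer series [3, 1]. Correcting a fundamental solution by boundary terms and integrating the Green's function over a contour goes back to Birkhoff [2]; see [8, 9] for irregular boundary conditions and [11] for parabolic problems. The resolvent identity and the rescaling of the contour in Appendix E are standard for analytic semigroups [10]. What we add is the identification of the formulas of [6] within this framework, and the shorter proof that results.

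## 2. Assumptions and definitions

Let $\mathcal D=(x_l,x_r)$ be $\mathbb R$, a half line $(x_l,\infty)$, or a bounded interval. We study
$$
q_t=Lq+f\quad(x\in\mathcal D,\ 0<t<T),\qquad q(x,0)=q_0(x),\qquad Lu=\alpha(\beta u')'+\gamma u, \tag{2.1}
$$
with boundary data $f_0(t),f_1(t)$. Boundary data that do not occur in a problem are set to zero. We write AC for local absolute continuity on the closure of the interval concerned.

**Assumption 1.** The complex coefficients $\alpha,\beta,\gamma$ are AC, and

1. $\Theta=\sup|\arg(\alpha\beta)|<\pi/2$ and $\inf|\alpha\beta|>0$;
2. $\alpha\beta$ and $\gamma$ are bounded;
3. $\eta=\beta'/\beta-\alpha'/\alpha$ and $\gamma'$ belong to $L^1(\mathcal D)$.

**Assumption 2.** We have $q_0\in L^1(\mathcal D)$. The functions $f(x,\cdot)$, $f_0$ and $f_1$ are AC on $[0,T]$. The norms $\|f(\cdot,t)\|_1$ and $\|f_t(\cdot,t)\|_1$ are bounded, and $f_0',f_1'\in L^\infty$.

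**Assumption 3** (only for Boundary Case 4 of Section 5). The functions $\eta,f_0',f_1'$ are AC, and $f_0'',f_1''\in L^\infty$.

**Definition 1.** For $|k|^2>\|\gamma\|_\infty$, put
$$
\mu=(\alpha\beta)^{-1/2},\qquad \mathfrak n=\mu\Big(1+\frac\gamma{k^2}\Big)^{1/2},\qquad \sigma=\sqrt{\beta\mathfrak n}=\sqrt{\beta\mu}\,\Big(1+\frac\gamma{k^2}\Big)^{1/4}.
$$
Here $\sqrt{\beta\mu}$ is a continuous root and the other powers are principal. Further,
$$
\kappa=k\mathfrak n,\qquad \rho=\frac{\sigma'}\sigma=\frac14\Big(\eta+\frac{\gamma'}{k^2+\gamma}\Big),\qquad \mathfrak u=\frac\eta\mu,\qquad \Xi(a,b)=\exp\Big(i\int_a^b\kappa\,dx\Big). \tag{2.2}
$$
We usually suppress $k$. Subscripts $l,r$ on these functions denote values at $x_l,x_r$.

**Definition 2.** For $a=y_0<y_1<\dots<y_{n+1}=b$, write
$$
\phi_p=\int_{y_p}^{y_{p+1}}\kappa\,dx,\qquad \langle H\rangle_n=\int_{a<y_1<\dots<y_n<b}H\prod_{p=1}^n\rho(y_p)\,dy_1\cdots dy_n,\qquad \langle H\rangle_0=H.
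$$
With $p$ ranging over $0,\dots,n$, the *accumulation functions* are
$$
\mathcal C_n=\Big\langle\cos\sum_p(-1)^p\phi_p\Big\rangle_n,\qquad \mathcal S_n=\Big\langle\sin\sum_p(-1)^p\phi_p\Big\rangle_n,
$$
$$
\mathcal E_n=\Big\langle\exp\Big(2i\sum_{n-p\text{ odd}}\phi_p\Big)\Big\rangle_n,\qquad \tilde{\mathcal E}_n=\Big\langle\exp\Big(2i\sum_{p\text{ odd}}\phi_p\Big)\Big\rangle_n .
$$
An endpoint may be infinite if the integrand does not involve it. We set
$$
C_\pm(a,b)=\sum_{n\ge0}(\pm1)^n\mathcal C_n,\qquad E_{\rm ev}(a,b)=\sum_{n\ge0}\mathcal E_{2n}=\sum_{n\ge0}\tilde{\mathcal E}_{2n},
$$
and define $S_\pm,E_\pm,\tilde E_\pm$ in the same way as $C_\pm$.

Let $\Omega=\{|k|>r,\ \pi/4<\arg k<3\pi/4\}$, with $\partial\Omega$ traversed from left to right. Each solution formula has the form
$$
q(x,t)=\frac1{2\pi}\int_{\partial\Omega}\frac{\Phi(k,x,t)}{\Delta(k)}e^{-k^2t}\,dk, \tag{2.3}
$$
where
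$$
\Phi=\int_{\mathcal D}\frac{\Psi(k,x,y)}{\sigma(x)\sigma(y)\alpha(y)}\Big(q_0(y)+\int_0^te^{k^2s}f(y,s)\,ds\Big)dy+\sum_{m=0}^1\mathcal B_m(k,x)\int_0^te^{k^2s}f_m(s)\,ds .
$$
The theorems specify $\Delta$, $\Psi$ and those $\mathcal B_m$ that are needed.

**Definition 3.** We say that (2.3) *solves* the problem if the following hold for all sufficiently large $r$.

- **(a)** For $x\in\mathcal D$ and $0<t<T$, the improper integral converges and is independent of $r$.
- **(b)** The functions $q,q_x,q_t$ are continuous on $\mathcal D\times(0,T)$. For each $t$, $\beta q_x$ is locally absolutely continuous in $\mathcal D$, and $q_t=Lq+f$ for almost every $x$, including every point of continuity of $f(\cdot,t)$.
- **(c)** For each $t\in(0,T)$, $q$ has a limit at each finite end, and so does $q_x$ wherever it occurs in the boundary conditions. These limits satisfy the boundary conditions. At an infinite end, $q\to0$.
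- **(d)** As $t\to0^+$, $q(x,t)\to q_0(x)$ at every Lebesgue point of $q_0$, hence almost everywhere.

**Remark 1.** The double sums in [6] are the Cauchy products of the series above. The values $\mathcal C_0=1$ and $\mathcal S_0=0$ in the half-line theorem of [6] are a misprint: the proofs there use $\cos\phi_0$ and $\sin\phi_0$, as we do.

## 3. The whole-line problem

**Theorem 1.** *Let $\mathcal D=\mathbb R$, and require $q\to0$ as $|x|\to\infty$. Under Assumptions 1 and 2, formula (2.3) solves (2.1) with*
$$
\Delta=E_{\rm ev}(-\infty,\infty),\qquad \Psi(k,x,y)=\Psi(k,y,x)=\Xi(y,x)\,\tilde E_+(-\infty,y)\,E_-(x,\infty)\quad(y<x).
$$

*Proof.* Appendix A.4 identifies the integrand. Appendices B, C, D and E prove (a), (b), (c) and (d), respectively. ∎

## 4. The half-line problem

On $(x_l,\infty)$ we require decay at infinity and
$$
a_0q(x_l,t)+a_1q_x(x_l,t)=f_0(t),\qquad (a_0,a_1)\neq(0,0). \tag{4.1}
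$$

**Theorem 2.** *Under Assumptions 1 and 2, formula (2.3) solves (2.1), (4.1) with*
$$
\Delta=2\Big(\frac{ia_0}{\kappa_l}E_-(x_l,\infty)-a_1E_+(x_l,\infty)\Big),\qquad \mathcal B_0=\frac{4\beta_l\,\Xi(x_l,x)}{\sigma_l\,\sigma(x)}E_-(x,\infty),
$$
*and, for $y<x$,*
$$
\Psi(k,x,y)=\Psi(k,y,x)=4\,\Xi(x_l,x)\Big(\frac{a_0}{\kappa_l}S_+(x_l,y)-a_1C_+(x_l,y)\Big)E_-(x,\infty).
$$

*Proof.* See Appendix A.3 and Appendices B–E. ∎

## 5. The finite-interval problem

On a bounded interval we require
$$
a_{j1}q(x_l,t)+a_{j2}q_x(x_l,t)+b_{j1}q(x_r,t)+b_{j2}q_x(x_r,t)=f_{j-1}(t),\qquad j=1,2. \tag{5.1}
$$
Let $\mathbf c_1,\dots,\mathbf c_4$ be the columns of the $2\times4$ coefficient matrix. Its minors $m_{ij}=\det(\mathbf c_i,\mathbf c_j)$ are denoted $(a:b)_{i,j}$ in [6].

**Definition 4.** Put
$$
m_{\mathfrak c_0}=\frac{m_{14}}{\mu_l}-\frac{m_{23}}{\mu_r},\qquad m_{\mathfrak c_1}=\frac{m_{14}}{\mu_l}+\frac{m_{23}}{\mu_r},\qquad m_{\mathfrak s}=\frac{m_{13}}{\mu_l\mu_r}.
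$$
The four *Boundary Cases* are:

1. $m_{24}\ne0$;
2. $m_{24}=0$ and $m_{\mathfrak c_0}\neq0$;
3. $m_{24}=m_{\mathfrak c_0}=m_{\mathfrak c_1}=0$ and $m_{13}\ne0$;
4. $m_{24}=m_{\mathfrak c_0}=0$, $m_{\mathfrak c_1}\ne0$ and $m_{\mathfrak c_1}(\mathfrak u_l+\mathfrak u_r)\neq8m_{\mathfrak s}$.

We abbreviate $\Xi=\Xi(x_l,x_r)$ and
$$
\mathfrak a_1=\frac{\beta_rm_{12}}{k\sigma_l\sigma_r},\qquad \mathfrak a_2=\frac{\beta_lm_{34}}{k\sigma_l\sigma_r},\qquad M=\begin{pmatrix}-m_{23}/\kappa_r&-m_{24}\\ m_{13}/(\kappa_l\kappa_r)&m_{14}/\kappa_l\end{pmatrix}.
$$

**Theorem 3.** *Suppose that one of the Boundary Cases holds, together with Assumptions 1 and 2, and Assumption 3 in Case 4. Then (2.3) solves (2.1), (5.1) with the following functions. With the series evaluated at $(x_l,x_r)$,*
$$
\Delta=2i\,\Xi\Big(\mathfrak a_1+\mathfrak a_2+\frac{m_{14}}{\kappa_l}C_--\frac{m_{23}}{\kappa_r}C_++m_{24}S_-+\frac{m_{13}}{\kappa_l\kappa_r}S_+\Big). \tag{5.2}
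$$
*For $y<x$,*
$$
\Psi=4\,\Xi\left[\big(C_+(x_l,y),\ S_+(x_l,y)\big)\,M\begin{pmatrix}S_+(x,x_r)\\ C_-(x,x_r)\end{pmatrix}-\mathfrak a_1S_+(y,x)\right]. \tag{5.3}
$$
*For $x<y$, exchange $x$ and $y$ on the right and replace $\mathfrak a_1$ by $\mathfrak a_2$. Finally, for $j=1,2$,*
$$
\mathcal B_{2-j}=\frac{4(-1)^j\,\Xi}{\sigma(x)}\left[\frac{\beta_r}{\sigma_r}\Big(a_{j2}C_+-\frac{a_{j1}}{\kappa_l}S_+\Big)(x_l,x)+\frac{\beta_l}{\sigma_l}\Big(b_{j2}C_-+\frac{b_{j1}}{\kappa_r}S_+\Big)(x,x_r)\right]. \tag{5.4}
$$

*Proof.* See Appendix A.2 and Appendices B–E. ∎

### 5.1. Example: The heat equation with irregular boundary conditions

Take $q_t=q_{xx}$ on $(0,1)$, with $q(0,t)=f_0$ and $q_x(0,t)+q(1,t)=f_1$. This is Case 3, and
$$
\frac{\mathcal B_0}{\Delta}=-2ik\,\frac{k\cos kx+\sin k(1-x)}{k+\sin k}.
$$
On $\partial\Omega$ this has order $k$ at $x=0$ and order $k^2$ at $x=1$. The extra power appears at the end opposite to the derivative in the boundary conditions. Lemma 5 shows that this is the general rule.

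## Appendix A. Derivations

For $g\in L^1(\mathcal D)$ and $h=(h_0,h_1)^\top\in\mathbb C^2$, define
$$
K(g,h)(x)=\frac1\Delta\left(\int_{\mathcal D}\frac{\Psi(k,x,y)g(y)}{\sigma(x)\sigma(y)\alpha(y)}\,dy+\mathcal B_0h_0+\mathcal B_1h_1\right).
$$
We always take $h_1=0$ on the half line and $h=0$ on the whole line. Let $Uu\in\mathbb C^2$ be the vector of left-hand sides of the boundary conditions, with zeros for absent conditions. The aim of this appendix is to show that, whenever $\Delta\ne0$,
$$
(L+k^2)K(g,h)=2ikg,\qquad UK(g,h)=-2ikh,\qquad K\big((L+k^2)\varphi,0\big)=2ik\varphi \tag{A.1}
$$
for $\varphi\in C_c^\infty(\mathcal D)$ and $k$ in the sector $\Sigma$ defined next. Note that $L\varphi\in L^1$, since $\beta$ is AC.

### A.1. The transfer matrix

Since $\eta\in L^1$, the function $\log|\beta/\alpha|$ is bounded. By Assumption 1, $|\alpha|,|\beta|,|\mu|$ are therefore bounded above and away from zero. So are $|\mathfrak n|$ and $|\sigma|$ for large $k$. Fix $\theta_0\in(\Theta/2,\pi/4)$ and let
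$$
\Sigma=\{|k|\ge r,\ \theta_0\le\arg k\le\pi-\theta_0\}.
$$
We have $|\arg\mu|\le\Theta/2$ and $\mathfrak n=\mu+O(k^{-2})$. For large $r$ there is thus a $c>0$ with $\operatorname{Im}\kappa\ge c|k|$ on $\Sigma$, and
$$
|\Xi(a,b)|\le e^{-c|k|(b-a)}\quad(a\le b),\qquad |\rho|\le\rho_*:=|\eta|+|\gamma'|\in L^1. \tag{A.2}
$$
Unless stated otherwise, $k\in\Sigma$ and asymptotic statements refer to $k\to\infty$. "Analytic on $\Sigma$" means continuous on $\Sigma$ and analytic in its interior. Constants implicit in $\lesssim$ do not depend on $k$.

**Lemma 1.** *The series of Definition 2 converge absolutely and are analytic on $\Sigma$. Their values at infinite endpoints are the limits of their values at finite ones. Uniformly in $a\le b$,*
$$
2\,\Xi(a,b)C_\pm=\Xi(a,b)^2+1+o(1),\qquad 2i\,\Xi(a,b)S_\pm=\Xi(a,b)^2-1+o(1),
$$
*and $E_\pm,\tilde E_\pm,E_{\rm ev}$ equal $1+o(1)$. All the error terms are bounded on $\Sigma$.*

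*Proof.* The main terms are those with $n=0$. For $n\ge1$, each of $\Xi(a,b)\mathcal C_n$, $\Xi(a,b)\mathcal S_n$, $\mathcal E_n$, $\tilde{\mathcal E}_n$ is a combination of
$$
\Big\langle\exp\Big(2i\sum_{p\text{ even}}\phi_p\Big)\Big\rangle_n\quad\text{and}\quad\Big\langle\exp\Big(2i\sum_{p\text{ odd}}\phi_p\Big)\Big\rangle_n,
$$
with coefficients whose moduli add up to one. By (A.2), the exponentials have modulus at most $e^{-2c|k|(y_1-y_0)}$ and $e^{-2c|k|(y_2-y_1)}$, respectively. Integrating first in $y_1$ bounds either expression by
$$
\varepsilon(k)\frac{\|\rho_*\|_1^{n-1}}{(n-1)!},\qquad \varepsilon(k)=\sup_{z\in\mathbb R}\int_{\mathcal D}\rho_*(y)e^{-2c|k||y-z|}\,dy\le\|\rho_*\|_1.
$$
Splitting the last integral at $|y-z|=|k|^{-1/2}$ shows that $\varepsilon(k)\to0$. Now sum over $n$. Analyticity and the passage to infinite endpoints follow by dominated convergence. ∎

Put $v=\sigma\,(u,u'/\kappa)^\top=(\sigma u,\ \beta u'/(k\sigma))^\top$. Since $k^2+\gamma=\alpha\beta\kappa^2$, the equation $(L+k^2)u=2ikg$ is equivalent to
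$$
v'=(\kappa J+\rho Z)v+F,\qquad J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad F=\frac{2ig}{\alpha\sigma}\begin{pmatrix}0\\1\end{pmatrix}. \tag{A.3}
$$
Let $W(x,y)$ be the transfer matrix, so that $v(x)=W(x,y)v(y)$ when $F=0$.

We write $X^\#$ for the adjugate of a $2\times2$ matrix. The map $X\mapsto X^\#$ is a linear involution that reverses products, and $(X^\#)_{12}=-X_{12}$. The system (A.3) is traceless, so $\det W=1$ and $W(y,x)=W(x,y)^\#$.

**Lemma 2.** *For finite $a\le b$,*
$$
W(b,a)=\begin{pmatrix}C_+&S_+\\-S_-&C_-\end{pmatrix}(a,b).
$$

*Proof.* Iterating the Volterra equation
$$
W(b,a)=e^{J\int_a^b\kappa}+\int_a^be^{J\int_y^b\kappa}\,\rho(y)Z\,W(y,a)\,dy
$$
gives $W(b,a)=\sum_n\langle e^{\phi_nJ}Ze^{\phi_{n-1}J}\cdots Ze^{\phi_0J}\rangle_n$. Move each $Z$ to the left using $e^{\phi J}Z=Ze^{-\phi J}$. As $e^{\phi J}=I\cos\phi+J\sin\phi$, the $n$th term becomes $Z^n(\mathcal C_nI+\mathcal S_nJ)$. ∎

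Call a row or matrix function $P$ *transported* if $P(x)W(x,y)=P(y)$, or equivalently $P'=-P(\kappa J+\rho Z)$. In that case $(Pv)'=PF$ for every solution of (A.3).

**Lemma 3.** *Let $P,Q$ be transported $2\times2$ matrices, with $P$ bounded near $x_l$ and $Q$ bounded near $x_r$. Suppose that the constant determinant of $N=P+Q$ is nonzero. Then*
$$
v(x)=N(x)^{-1}\Big(-2ikh+\int_{x_l}^xPF\,dy-\int_x^{x_r}QF\,dy\Big) \tag{A.4}
$$
*solves (A.3), and for finite $a,b\in\overline{\mathcal D}$,*
$$
(Pv)(a)+(Qv)(b)=-2ikh+\int_{x_l}^aPF\,dy-\int_b^{x_r}QF\,dy. \tag{A.5}
$$
*Any solution of (A.3) with compact support in $\mathcal D$ is given by (A.4) with $h=0$.*

*Proof.* From (A.4), $(Nv)'=NF$. This is (A.3), because $N$ is transported. The two sides of (A.5) agree at $b=a$ and have the same derivative in $b$. For a compactly supported solution $v$, the two integrals in (A.4) equal $(Pv)(x)$ and $-(Qv)(x)$. ∎

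Comparing (A.4) with the definition of $K$, we see that $K(g,h)=v_1/\sigma$ provided that
$$
\frac\Psi\Delta=\frac{2i}{\det N}\begin{cases}\ \ \,[N(x)^\#P(y)]_{12},&y<x,\\ -[N(x)^\#Q(y)]_{12},&y>x,\end{cases}\qquad \frac{\mathcal B_{2-j}}\Delta=-\frac{2ik(-1)^jN_{j2}(x)}{\sigma(x)\det N}, \tag{A.6}
$$
the latter for those $\mathcal B_m$ that occur. The first and third identities in (A.1) then follow from Lemma 3. It remains to choose $P,Q$ so that (A.6) holds and (A.5) gives the second identity.

### A.2. The finite-interval problem

We have $Uu=Av(x_l)+Bv(x_r)$, where $A=\sigma_l^{-1}(\mathbf c_1,\kappa_l\mathbf c_2)$ and $B=\sigma_r^{-1}(\mathbf c_3,\kappa_r\mathbf c_4)$. Take
$$
P(x)=AW(x_l,x),\qquad Q(x)=BW(x_r,x).
$$
Then (A.5) at $(a,b)=(x_l,x_r)$ reads $Uu=-2ikh$.

Put $\omega=\sigma_l\sigma_r/(\kappa_l\kappa_r)$. Using $k\sigma/\kappa=\beta/\sigma$, we find
$$
\omega\det A=\mathfrak a_1,\qquad\omega\det B=\mathfrak a_2,\qquad\omega A^\#B=M. \tag{A.7}
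$$
Evaluate $\det N$ at $x_l$ with the identity $\det(X+Y)=\det X+\det Y+\operatorname{tr}(X^\#Y)$. By Lemma 2 and (5.2),
$$
\omega\det N=\mathfrak a_1+\mathfrak a_2+\operatorname{tr}\big(MW(x_r,x_l)\big)=\frac{\Delta}{2i\,\Xi}. \tag{A.8}
$$
Linearity of the adjugate gives
$$
N(x)^\#=W(x,x_l)A^\#+W(x,x_r)B^\#. \tag{A.9}
$$
Hence, by (A.7),
$$
\begin{aligned}
\omega N(x)^\#P(y)&=\mathfrak a_1W(x,y)+\big(W(y,x_l)MW(x_r,x)\big)^\#,\\
\omega N(x)^\#Q(y)&=\mathfrak a_2W(y,x)^\#+W(x,x_l)MW(x_r,y).
\end{aligned}
$$
By (A.8), condition (A.6) asks that $\Psi$ be $-4\Xi$ times the $(1,2)$ entry of the first line for $y<x$, and $4\Xi$ times that of the second for $y>x$. By Lemma 2, these are (5.3) and its counterpart.

The condition on the boundary terms is $\mathcal B_{2-j}=4(-1)^j\,\Xi\,k\omega N_{j2}/\sigma$. This is (5.4), because
$$
N_{j2}(x)=\frac{\kappa_l}{\sigma_l}\Big(a_{j2}C_+-\frac{a_{j1}}{\kappa_l}S_+\Big)(x_l,x)+\frac{\kappa_r}{\sigma_r}\Big(b_{j2}C_-+\frac{b_{j1}}{\kappa_r}S_+\Big)(x,x_r).
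$$

### A.3. The half-line problem

We first introduce two rows that make sense on all three domains. Let $x_0=x_l$ if $x_l$ is finite, and $x_0=0$ otherwise. Set
$$
p^-(x)=\Xi(x,x_0)\,\big(\tilde E_-,\,-i\tilde E_+\big)(x_l,x),\qquad p^+(x)=\Xi(x_0,x)\,\big(E_+,\,iE_-\big)(x,x_r).
$$
Euler's formula gives $\tilde E_\pm=\Xi(a,b)(C_\pm-iS_\pm)$ and $E_\pm=\Xi(a,b)(C_\pm-iS_\mp)$. For finite ends, Lemma 2 therefore shows that
$$
p^-(x)=\Xi(x_l,x_0)\,(1,-i)\,W(x_l,x),\qquad p^+(x)=\Xi(x_0,x_r)\,(1,i)\,W(x_r,x),
$$
whatever the value of $x_0$. These rows encode the radiation conditions $u'=-i\kappa u$ at $x_l$ and $u'=i\kappa u$ at $x_r$. They are transported, and evaluation at $x_l$ gives
$$
\det\begin{pmatrix}p^-\\p^+\end{pmatrix}=2iE_{\rm ev}(x_l,x_r). \tag{A.10}
$$
By Lemma 1, both facts persist as the ends go to infinity with $x_0$ fixed. Moreover,
$$
|p^-(x)|\lesssim|\Xi(x,x_0)|,\qquad |p^+(x)|\lesssim|\Xi(x_0,x)|. \tag{A.11}
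$$

For any transported row $p$, the choice $P=\binom p0$, $Q=\binom0{p^+}$ gives
$$
N(x)^\#P(y)=Jp^+(x)^\top p(y),\qquad -N(x)^\#Q(y)=Jp(x)^\top p^+(y). \tag{A.12}
$$
Condition (A.6) then asks that $\Psi$ be symmetric and that
$$
\frac\Psi\Delta=\frac{2i\,p_2^+(x)\,p_2(y)}{\det N}\quad(y<x),\qquad\frac{\mathcal B_0}\Delta=-\frac{2ik\,p_2^+(x)}{\sigma(x)\det N}. \tag{A.13}
$$

On the half line take $p(x)=\sigma_l^{-1}(a_0,\kappa_la_1)W(x_l,x)$. The first row of (A.5) at $a=x_l$ is the required boundary identity. Also
$$
p_2(y)=\frac{\kappa_l}{\sigma_l}\Big(a_1C_+-\frac{a_0}{\kappa_l}S_+\Big)(x_l,y),\qquad\det N=\det N(x_l)=\frac{\kappa_l\Delta}{2\sigma_l}.
$$
With these values, (A.13) gives the formulas of Theorem 2.

### A.4. The whole-line problem

Take $p=p^-$. Then $\det N=2i\Delta$ by (A.10), and (A.13) becomes $\Psi=p_2^+(x)p_2^-(y)$, the formula of Theorem 1. This completes the proof of (A.1).

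## Appendix B. Proofs: the integrals converge

We begin with the denominator.

**Lemma 4.** *On the whole line, $\Delta\to1$. On the half line, $|k\Delta|\gtrsim|a_0|+|ka_1|$ for large $k$. In Boundary Cases 1–4, respectively,*
$$
\Delta\to-m_{24},\qquad k\Delta\to im_{\mathfrak c_0},\qquad k^2\Delta\to-m_{\mathfrak s},\qquad k^2\Delta\to\tfrac18m_{\mathfrak c_1}(\mathfrak u_l+\mathfrak u_r)-m_{\mathfrak s}.
$$

*Proof.* The first two claims follow from Lemma 1. On a finite interval $\Xi$ is exponentially small, so Lemma 1 gives $2i\Xi C_\pm\to i$ and $2i\Xi S_\pm\to-1$. Substitution in (5.2) settles Cases 1–3, since $m_{14}=m_{23}=0$ in Case 3.

In Case 4, $m_{14}/\mu_l=m_{23}/\mu_r=m_{\mathfrak c_1}/2$, so
$$
k^2\Delta=-im_{\mathfrak c_1}\,k\,\Xi\,(C_+-C_-)-m_{\mathfrak s}+o(1). \tag{B.1}
$$
For odd $n$ we have $2\Xi\mathcal C_n=\mathcal E_n+\tilde{\mathcal E}_n$. Integrate last in $y_1$ in $\mathcal E_n$, and last in $y_n$ in $\tilde{\mathcal E}_n$. Summing over odd $n$ gives
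$$
\Xi\,(C_+-C_-)=\int_{\mathcal D}\rho(y)\Big[\Xi(x_l,y)^2E_{\rm ev}(y,x_r)+\Xi(y,x_r)^2E_{\rm ev}(x_l,y)\Big]dy.
$$
Here $E_{\rm ev}\to1$ uniformly, $\|\rho-\mathfrak n\mathfrak u/4\|_1=O(k^{-2})$ by (2.2), and $\mathfrak u$ is continuous by Assumption 3. By (A.2), $k\,\Xi(x_l,y)^2$ is bounded in $L^1(dy)$ and its mass concentrates at $x_l$. Thus $k$ times the first term equals
$$
\frac{\mathfrak u_l}4\int_{\mathcal D}\kappa(y)\,\Xi(x_l,y)^2\,dy+o(1)=\frac{\mathfrak u_l}4\cdot\frac{\Xi^2-1}{2i}+o(1)\longrightarrow\frac{i\mathfrak u_l}8 .
$$
In the same way, $k$ times the second term tends to $i\mathfrak u_r/8$. Insert these limits in (B.1). ∎

From now on $r$ is so large that the resulting lower bounds for $|\Delta|$, and the bound $|E_{\rm ev}|\ge1/2$, hold throughout $\Sigma$. By Lemma 1 and (A.2), $K(g,h)(x)$ and $\Phi/\Delta$ are then analytic on $\Sigma$.

For a finite end $z$, put $\nu_z=1$ if Case 3 or 4 holds and the derivative at the *opposite* end occurs in (5.1). Put $\nu_z=0$ in every other situation.

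**Lemma 5.** *Let $u=K(g,h)$. Uniformly for $k\in\Sigma$ and $x\in\overline{\mathcal D}$,*
$$
|u(x)|+\frac{|u'(x)|}{|k|}\lesssim\int_{\mathcal D}e^{-c|k||x-y|}|g(y)|\,dy+|k|\sum_ze^{-c|k||x-z|}\big(\|g\|_1+|k|^{\nu_z}|h|\big), \tag{B.2}
$$
*where $z$ runs over the finite ends of $\mathcal D$.*

*Proof.* The left side is comparable to $|v(x)|$. Let $v^0$ be given by (A.4) with $P=\binom{p^-}0$, $Q=\binom0{p^+}$ and $h=0$. By (A.10)–(A.12), $|v^0(x)|$ is bounded by a constant times the integral in (B.2). In particular, $|v^0|\lesssim\|g\|_1$. On the whole line $v=v^0$. On the other domains, $v-v^0$ solves the homogeneous system.

On the half line, $p^+(v-v^0)=0$ by the second row of (A.4). The constant vector $N(v-v^0)$ is therefore determined by the boundary identity at $x_l$, and
$$
(v-v^0)(x)=-\frac{2ikh_0+p(x_l)v^0(x_l)}{\det N}\,Jp^+(x)^\top.
$$
Lemma 4 gives $|\det N|\gtrsim1+|p(x_l)|$, so (A.11) proves (B.2).

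On a finite interval, $N(v-v^0)=A(v-v^0)(x_l)+B(v-v^0)(x_r)$. Using (A.8) and (A.9), we obtain
$$
(v-v^0)(x)=-\frac{2i\omega}\Delta\Big(\Xi\,W(x,x_l)A^\#+\Xi\,W(x,x_r)B^\#\Big)\Big(2ikh+Av^0(x_l)+Bv^0(x_r)\Big).
$$
Lemmas 1 and 2 give
$$
|\Xi\,W(x,x_l)|\lesssim e^{-c|k|(x_r-x)},\qquad|\Xi\,W(x,x_r)|\lesssim e^{-c|k|(x-x_l)}.
$$
By (A.7), the four products $\omega A^\#A$, $\omega A^\#B$, $\omega B^\#A$, $\omega B^\#B$ are $\mathfrak a_1I$, $M$, $M^\#$, $\mathfrak a_2I$. They are $O(1)$ in Case 1 and $O(k^{-1})$ otherwise. By Lemma 4 they are always $O(k\Delta)$, which bounds the terms containing $v^0$.

For the terms containing $h$, note that $\omega/\Delta$ is $O(k^{-1})$ in Cases 1 and 2, and $O(1)$ in Cases 3 and 4. Also $A=O(k)$, and $A=O(1)$ if $\mathbf c_2=0$. Hence $\omega A^\#/\Delta=O(|k|^{\nu_{x_r}})$. Likewise $\omega B^\#/\Delta=O(|k|^{\nu_{x_l}})$. ∎

Give $L^1(\mathcal D)\times\mathbb C^2$ the norm $\|(g,h)\|=\|g\|_1+|h|$. Lemma 5 implies
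$$
|u(x)|+|u'(x)/k|\lesssim\|(g,h)\|\qquad\text{on compact subsets of }\mathcal D. \tag{B.3}
$$

We now bring in time. Put $\mathbf q_0=(q_0,0)$ and $\mathbf d(t)=(f(\cdot,t),\mathbf f(t))$, where $\mathbf f=(f_0,f_1)^\top$. By Assumption 2, $\mathbf d$ is Lipschitz in norm. Define
$$
w(k,t)=e^{-k^2t}\mathbf q_0+\int_0^te^{-k^2(t-s)}\mathbf d(s)\,ds,\qquad\tilde w=w-\frac{\mathbf d(t)}{k^2}.
$$
The integrand of (2.3) is $Kw$. The function $w$ is entire and even in $k$, and $w_t=-k^2\tilde w$.

Integration by parts in $s$, for each $x$, gives
$$
\tilde w=e^{-k^2t}\Big(\mathbf q_0-\frac{\mathbf d(0)}{k^2}\Big)-\frac1{k^2}\int_0^te^{-k^2(t-s)}\mathbf d'(s)\,ds. \tag{B.4}
$$
Since $\theta_0<\pi/4$, it follows that, locally uniformly in $t\in(0,T)$,
$$
\|\tilde w\|=O(|k|^{-4})\qquad\text{as }k\to\infty\text{ in the sectors }|\arg(\pm k)|\le\theta_0. \tag{B.5}
$$
Let $\Gamma=\partial\Sigma$, traversed from left to right. Its two rays lie in these sectors.

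**Lemma 6.** *Property (a) holds. For $x\in\mathcal D$ and $0<t<T$,*
$$
q=\frac1{2\pi}\int_\Gamma Kw\,dk=\frac1{2\pi}\int_\Gamma K\tilde w\,dk, \tag{B.6}
$$
$$
\int_\Gamma k\,\tilde w(k,t)\,dk=i\pi\,\mathbf d(t). \tag{B.7}
$$
*These three integrals converge absolutely.*

*Proof.* Absolute convergence follows from (B.3) and (B.5). Between $\partial\Omega$ and $\Gamma$ we have $\operatorname{Re}k^2\ge0$, so (B.3) and (B.4) give $|Kw|\lesssim e^{-t\operatorname{Re}k^2}+|k|^{-2}$. Each of the two arcs of radius $R$ joining the contours therefore contributes at most a constant times
$$
\int_{\theta_0}^{\pi/4}\big(e^{-tR^2\cos2\theta}+R^{-2}\big)R\,d\theta=O(R^{-1}),
$$
where we used $\cos2\theta\ge1-4\theta/\pi$. Cauchy's theorem gives (a) and the first equality in (B.6).

For fixed $(g,h)$, estimate (B.3) allows us to close the contour inside $\Sigma$, so that
$$
\int_\Gamma k^{-j}K(g,h)(x)\,dk=0\qquad(x\in\mathcal D,\ j=2,3,\dots). \tag{B.8}
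$$
With $j=2$ this is the second equality in (B.6).

Finally, join $\Gamma$ to its image under $k\mapsto-k$ by two large arcs in the sectors of (B.5). The resulting circuit winds once clockwise around the origin, and the arcs contribute nothing in the limit. The form $k\tilde w\,dk$ is invariant under $k\mapsto-k$. Its only singularity is a pole at $0$ with residue $-\mathbf d(t)$. Thus twice the integral in (B.7) equals $2\pi i\,\mathbf d(t)$. ∎

## Appendix C. Proofs: the evolution equation holds

Differentiate the first integral in (B.6) in $t$, and the second in $x$:
$$
q_t=-\frac1{2\pi}\int_\Gamma k^2K\tilde w\,dk,\qquad q_x=\frac1{2\pi}\int_\Gamma(K\tilde w)'\,dk .
$$
By (B.3) and (B.5), both integrands are $O(k^{-2})$, locally uniformly in $(x,t)$. This justifies the differentiation and shows that $q,q_x,q_t$ are continuous.

Write $\tilde w=(\tilde g,\tilde h)$ and $u=K\tilde w$. For $[a,b]\subset\mathcal D$, the first identity in (A.1) gives
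$$
\big[\beta u'\big]_a^b=\int_a^b\frac{-k^2u-\gamma u+2ik\tilde g}{\alpha}\,dx.
$$
Integrate over $\Gamma$ and divide by $2\pi$. The same bounds permit Fubini's theorem, and (B.7) yields
$$
\big[\beta q_x\big]_a^b=\int_a^b\frac{q_t-\gamma q-f}{\alpha}\,dx .
$$
This proves (b). ∎

## Appendix D. Proofs: the boundary conditions hold

Consider first an infinite end. For each $k$, the right side of (B.2) tends to zero as $|x|\to\infty$. Also $K\tilde w=O(k^{-3})$ on $\Gamma$, uniformly in $x$. Dominated convergence in (B.6) gives $q\to0$.

Near a finite end $z$, Lemma 5 gives, uniformly in $x$,
$$
|K\tilde w|\lesssim|k|^2\|\tilde w\|,\qquad|(K\tilde w)'|\lesssim|k|^2\|\tilde g\|_1+|k|^{2+\nu_z}|\tilde h|. \tag{D.1}
$$
By (B.5), we may let $x\to z$ under the integral for $q$. We may do the same for $q_x$ if $\nu_z=0$.

Outside Case 4, this covers every derivative that occurs in the boundary conditions. Only Case 3 needs checking. There $\mathbf c_1,\mathbf c_3$ form a basis and $m_{23}=m_{14}=0$, so $\mathbf c_2=\lambda\mathbf c_3$ and $\mathbf c_4=\lambda'\mathbf c_1$. Then $0=m_{24}=-\lambda\lambda'm_{13}$. At most one of the two derivatives occurs, and $\nu_z=0$ at its end.

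We may therefore apply $U$ under the integral. By (A.1) and (B.7),
$$
Uq=\frac1{2\pi}\int_\Gamma(-2ik)\,\tilde h\,dk=\mathbf f(t). \tag{D.2}
$$

In Case 4, replace $\tilde h$ by $\tilde h+k^{-4}\mathbf f'(t)$. This does not change (B.6), by (B.8). Nor does it change (B.7), because $\int_\Gamma k^{-3}dk=0$. Assumption 3 allows one more integration by parts in the boundary component of (B.4), which gives
$$
\tilde h+\frac{\mathbf f'(t)}{k^4}=e^{-k^2t}\Big(\frac{\mathbf f'(0)}{k^4}-\frac{\mathbf f(0)}{k^2}\Big)+\frac1{k^4}\int_0^te^{-k^2(t-s)}\mathbf f''(s)\,ds=O(k^{-6})\quad\text{on }\Gamma.
$$
Both bounds in (D.1) are now integrable at both ends, and (D.2) follows as before. This proves (c). ∎

## Appendix E. Proofs: the initial condition holds

Fix a Lebesgue point $x\in\mathcal D$ of $q_0$. We claim that
$$
H(k):=k\,(K\mathbf q_0)(x)\longrightarrow2i\,q_0(x)\qquad(k\to\infty\text{ in }\Sigma). \tag{E.1}
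$$
Choose $\varphi\in C_c^\infty(\mathcal D)$ with $\varphi(x)=q_0(x)$. The third identity in (A.1), together with (B.3), gives
$$
k\,K(\varphi,0)(x)=2i\varphi(x)-k^{-1}K(L\varphi,0)(x)=2i\,q_0(x)+O(k^{-1}).
$$
For the remainder $g=q_0-\varphi$, let $G(s)$ be the integral of $|g|$ over $\mathcal D\cap(x-s,x+s)$. Then $G(s)/s$ is bounded and tends to zero as $s\to0$. With $\lambda=c|k|$, Fubini's theorem and dominated convergence give
$$
\lambda\int_{\mathcal D}e^{-\lambda|x-y|}|g(y)|\,dy=\int_0^\infty\lambda\,G(s/\lambda)\,e^{-s}\,ds\longrightarrow0 .
$$
The endpoint terms in (B.2) are exponentially small at $x$. Hence $k\,K(g,0)(x)\to0$, which proves (E.1).

Now use the first integral in (B.6). On $\Gamma$,
$$
\|w-e^{-k^2t}\mathbf q_0\|\lesssim\min(t,|k|^{-2}),
$$
so by (B.3) the forcing and boundary data contribute $o(1)$ as $t\to0^+$. In the remaining integral, move $\Gamma$ to $t^{-1/2}\Gamma$. For $t<1$, these contours differ by the boundary of a bounded part of $\Sigma$. Substituting $k=\zeta/\sqrt t$, we find
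$$
q(x,t)=\frac1{2\pi}\int_\Gamma H\big(\zeta/\sqrt t\big)\,e^{-\zeta^2}\frac{d\zeta}\zeta+o(1).
$$
The function $H$ is bounded on $\Sigma$ by (E.1) and continuity. The circuit used for (B.7) gives $\int_\Gamma e^{-\zeta^2}\zeta^{-1}d\zeta=-i\pi$. By dominated convergence,
$$
\lim_{t\to0^+}q(x,t)=\frac1{2\pi}\cdot2i\,q_0(x)\cdot(-i\pi)=q_0(x).
$$
This proves (d) and completes the proof of Theorems 1, 2 and 3. ∎
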